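\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Biharmonic scattering at one energy]{Determining a first order perturbation of the biharmonic operator from the scattering amplitude at one energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider inverse scattering at one fixed energy for $\Delta^2+X\cdot\nabla+q$ in $\R^n$, $n\ge2$, with compactly supported coefficients, and with $X=0$ if $n=2$. The scattering amplitude carries no direct information on evanescent waves, so the usual reduction to Cauchy data is not available. We show that the amplitude nevertheless determines $X$ and $q$ in two cases. The first is that of penetrable scatterers of unknown shape which have an edge, are homogeneous near their boundary, and are arbitrary inside. The second is that of an open and dense set of potentials in each H\"older class, or in $L^\infty$, on a given domain. No smallness is assumed. Singularities at the boundary of the support are used to recover the evanescent waves, and complex geometric optics solutions then recover the coefficients. Uniqueness for all pairs of bounded potentials remains open.
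\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge2$ and $k>0$. Let $X\in W^{1,\infty}(\R^n,\C^n)$ and $q\in L^\infty(\R^n)$ have compact support, and consider the equation
\begin{equation}\label{eq}
(\Delta^2-k^4+V)u=0,\qquad V=X\cdot\nabla+q.
\end{equation}
Denote by $\Phi_+$ the outgoing fundamental solution of $-\Delta-k^2$, and by $\Phi_-$ the exponentially decaying fundamental solution of $-\Delta+k^2$. The outgoing right inverse of $\Delta^2-k^4$ is
\begin{equation}\label{S}
Sf=\frac1{2k^2}(\Phi_+-\Phi_-)*f,\qquad\text{and}\qquad(-\Delta+k^2)Sf=\Phi_+*f.
\end{equation}
If $B$ is an open ball containing the supports of $X$ and $q$, then $VS$ is compact on $L^2(B)$. We call $k$ \emph{regular} for $V$ if $I+VS$ is injective, and hence invertible. This is the usual condition for unique solvability of the scattering problem. Under it, for each $\theta\in S^{n-1}$ there is exactly one solution of $u=e^{ik\theta\cdot x}-SVu$, and
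$$
u(r\omega)=e^{ikr\theta\cdot\omega}+r^{(1-n)/2}e^{ikr}\big(A_V(\omega,\theta)+o(1)\big),\qquad r\to\infty.
$$
The function $A_V$ on $S^{n-1}\times S^{n-1}$ is the \emph{scattering amplitude} at the energy $k^4$. We ask whether it determines $X$ and $q$ when $k$ is fixed.

For the Schr\"odinger operator the corresponding question has a positive answer, by work of Novikov \cite{No}, Nachman \cite{Na} and Ramm \cite{Ra} for $n\ge3$, and of Bukhgeim \cite{Bu} for $n=2$. In that setting Rellich's lemma shows that the amplitude determines the Cauchy data on a large sphere. For the biharmonic operator and $n\ge3$, Cauchy data determine $q$ by Isakov \cite{Is91}. They determine $X$ and $q$, with no gauge ambiguity, by Krupchyk, Lassas and Uhlmann \cite{KLU}, and by Assylbekov and Yang \cite{AY} on admissible manifolds.

The difficulty is the passage from the amplitude to the Cauchy data. Outside the scatterer, a solution of \eqref{eq} is the sum of a propagating wave, annihilated by $\Delta+k^2$, and an evanescent wave, annihilated by $\Delta-k^2$. Plane waves generate only incident fields of the first kind, and only scattered fields of the first kind contribute to $A_V$. Thus one block of a $2\times2$ matrix of operators is measured. This loss of information is real. For any $p\in C_0^\infty(\R^n)$, every plane wave solves
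$$
\big(\Delta^2-k^4+p(\Delta+k^2)\big)u=0,
$$
so this second order perturbation does not scatter at all, although Cauchy data determine such perturbations for $n\ge3$ \cite{BG}.

Existing uniqueness results for the coefficients from far field data use a sequence of energies tending to infinity; see Tyni and Serov \cite{TS}. At one energy there are methods which find the shape of an obstacle \cite{ZGWS}, or the support of an absorbing medium \cite{CHO}. We know of no earlier theorem which determines variable coefficients in \eqref{eq} from the amplitude at one energy. The purpose of this paper is to prove such theorems. We need the following notion.

\begin{Definition}\label{def cone}{\rm
Let $K\subset\R^n$ be compact, let $x_0\in\p K$, and put $K_\e=\e^{-1}(K-x_0)$. A closed cone $\Gamma$ is the \emph{tangent cone} of $K$ at $x_0$ if each point outside $\Gamma$ has a neighborhood disjoint from $K_\e$ for all small $\e$, and each interior point of $\Gamma$ belongs to $K_\e$ for all small $\e$. We call $x_0$ an \emph{edge point} if, after a rotation, the tangent cone is a wedge
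$$
W_\gamma=\{(r\cos\vartheta,r\sin\vartheta,y''):\ r\ge0,\ |\vartheta|\le\gamma/2,\ y''\in\R^{n-2}\},\qquad0<\gamma<\pi.
$$
}\end{Definition}

Sets with edge points include the following:

1. Polygons in the plane, also with curved sides, at any convex corner.

2. Convex polytopes with nonempty interior, in any dimension.

3. Half balls and finite circular cylinders.
\medskip

In all three theorems below, $V_j=X_j\cdot\nabla+q_j$ for $j=1,2$, the number $k$ is regular for both $V_1$ and $V_2$, and $X_1=X_2=0$ if $n=2$. Our first result is as follows.

\begin{Theorem}\label{th1}
Let $K$ be a compact set with connected complement which contains the supports of all the coefficients. Suppose that, in a neighborhood of some edge point of $K$, we have $X_1=X_2=0$ and $q_1=q_2=c1_K$ with a constant $c\ne0$. If $A_{V_1}=A_{V_2}$, then $X_1=X_2$ and $q_1=q_2$.
\end{Theorem}

In particular, an arbitrary perturbation is determined as soon as a known homogeneous cube, however small and weak, is placed outside a ball containing it.

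The proof has two ingredients. The first is the idea of \cite{KLU,AY}. Iterating an estimate for the conjugated Laplacian gives complex geometric optics solutions of \eqref{eq}, and their amplitudes need only satisfy the square of the transport equation, which removes the gauge. These solutions have evanescent incident parts, so they cannot be produced by plane waves. The second ingredient makes them available: we show that an evanescent wave cannot pass a singularity of the medium without creating a propagating wave.

The agreement of the two media near an edge need not be assumed in advance, and neither need their shape. We say that $V$ is a \emph{penetrable scatterer of shape $D$} if
\begin{itemize}
\item $D$ is a bounded Lipschitz open set and $\R^n\setminus\overline D$ is connected;
\item $X$ has compact support in $D$, and $q$ vanishes outside $D$;
\item each point of $\p D$ has a neighborhood $U$ such that $q$ is a nonzero constant in $U\cap D$.
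\end{itemize}
Away from $\p D$ the coefficients are unrestricted.

\begin{Theorem}\label{th2}
Let $V_1,V_2$ be penetrable scatterers of shapes $D_1,D_2$, and let $\overline{D_1}$ have an edge point. If $A_{V_1}=A_{V_2}$, then $D_1=D_2$, $X_1=X_2$ and $q_1=q_2$.
\end{Theorem}

Edges are not needed for a generic potential. Let $\Omega$ be a bounded $C^1$ domain with $\R^n\setminus\overline\Omega$ connected, for instance a ball. Let $\cQ^0$ be the space of $L^\infty$ functions supported in $\overline\Omega$. For $\alpha=l+\sigma$, with $l\ge0$ an integer and $0<\sigma\le1$, let $\cQ^\alpha$ be the Banach space of functions in $C^{l,\sigma}(\R^n)$ supported in $\overline\Omega$. The functions may be taken all real or all complex.

\begin{Theorem}\label{th3}
For every $\alpha\ge0$ there is an open and dense set $\cO\subset\cQ^\alpha$, independent of $k$, with the following property. Let $q_1\in\cO$ and $q_2\in\cQ^\alpha$, and let $X_1,X_2$ have compact support in $\Omega$. If $A_{V_1}=A_{V_2}$, then $X_1=X_2$ and $q_1=q_2$.
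\end{Theorem}

No genericity is required of $q_2$, and $q_2$ need not be close to $q_1$. When $X=0$, the potentials for which a given $k$ is regular also form an open and dense set, by the analytic Fredholm theorem applied to $tq$.

These theorems do not settle the question for all pairs of potentials. The set $\cO$, described in Section~\ref{sec generic}, consists of potentials which are no better than $C^{l,\sigma}$ on a dense subset of $\p\Omega$. Our method gives no result for a general pair in $C_0^\infty(\R^n)$.

Several earlier ideas enter the proofs. That corners and edges scatter was discovered for the Helmholtz equation by Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS}; see also \cite{EH,PSV}, and \cite{Bl} for sources. The computation in Section~\ref{sec wedge} is of the kind made there. What is new is its use, together with reciprocity, to recover the three unmeasured blocks of the data. The singular solutions of Section~\ref{sec boundary} follow Isakov \cite{Is90}. For generic uniqueness in other potential scattering problems, obtained by a different method, see Stefanov \cite{St}. Sections~\ref{sec est} and \ref{sec cgo} adapt known arguments and are included for completeness. For $n=2$, equation \eqref{eq} describes flexural waves in a thin plate of variable density.

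The paper is organized as follows. Section~\ref{sec est} contains the estimates for the conjugated Laplacian, which are iterated in Section~\ref{sec cgo} to construct complex geometric optics solutions. Theorem~\ref{th1} is proved in Section~\ref{sec proof}, using a result on nonradiating sources from Section~\ref{sec wedge}. Boundary determination and Theorem~\ref{th2} are the subject of Section~\ref{sec boundary}, and Theorem~\ref{th3} is proved in Section~\ref{sec generic}.

\section{Estimates for the conjugated Laplacian}\label{sec est}
Fix an open ball $B$ centered at the origin, and write $\|\cdot\|$ for the norm of $L^2(B)$. For a phase $\rho$ put $P_\rho=e^{-\rho}\Delta e^{\rho}$. The notation $\lesssim$ hides constants independent of the large parameter $\tau$, and later of the small parameter $\e$.

We begin with the estimate of Sylvester and Uhlmann \cite{SU}, in the form given by H\"ahner \cite{Ha}.

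\begin{Proposition}\label{linear}
Let $\rho=\zeta\cdot x$, where $\zeta\in\C^n$, $\zeta\cdot\zeta=0$ and $\tau=|\Re\zeta|\ge1$. There is a linear map $G_\rho:L^2(B)\to H^1(B)$ with $P_\rho G_\rho=I$ and
$$
\tau\|G_\rho f\|+\|\nabla G_\rho f\|\lesssim\|f\|.
$$
\end{Proposition}
\begin{proof}
After a rotation, $\zeta=\tau(e_1+ie_2)$. Extend $f$ by zero to a cube $(-R,R)^n\supset B$ and expand it in the orthogonal basis $e^{i\ell\cdot x}$, $\ell\in\frac\pi R(\mathbb Z^n+\frac12e_1)$. The operator $P_\rho$ multiplies $e^{i\ell\cdot x}$ by $-|\ell|^2-2\tau\ell_2+2i\tau\ell_1$. The modulus of this number is at least $\pi\tau/R$, and it is at least $|\ell|^2/2$ when $|\ell|\ge4\tau$. Division by it defines $G_\rho$.
\end{proof}

In the plane we write $z=x_1+ix_2$ and use the phases of Bukhgeim \cite{Bu}. The next bound is a version of one in \cite{AFR}.

\begin{Proposition}\label{quadratic}
Let $n=2$, $z_0\in B$ and $\tau\ge1$. Let $\rho=i\tau(z-z_0)^2$ or $\rho=i\tau(\bar z-\bar z_0)^2$. There is a linear map $G_\rho:L^2(B)\to H^1(B)$ with $P_\rho G_\rho=I$ and $\|G_\rho f\|\lesssim\tau^{-3/4}\|f\|$, uniformly in $z_0$.
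\end{Proposition}
\begin{proof}
By reflection it is enough to treat the first phase. Put $\psi=2\Re(z-z_0)^2$. The Fourier transform of $e^{-i\tau\psi}$ has modulus $C/\tau$. Hence the bilinear form $\int e^{-i\tau\psi}gg'\,dx$ is bounded by
$$
C\tau^{-1}\|\widehat g\|_{L^1}\|\widehat{g'}\|_{L^1}\lesssim\tau^{-1}\|g\|_{H^{4/3}}\|g'\|_{H^{4/3}}.
$$
It is also bounded by $\|g\|_{L^2}\|g'\|_{L^2}$, and interpolation gives
\begin{equation}\label{bilinear}
\Big|\int e^{-i\tau\psi}gg'\,dx\Big|\lesssim\tau^{-3/4}\|g\|_{H^1}\|g'\|_{H^1}.
\end{equation}
Now $P_\rho=4e^{-i\tau\psi}\p e^{i\tau\psi}\bar\p$. Take $\chi\in C_0^\infty(\R^2)$ equal to $1$ on $B$, extend $f$ by zero, and set
$$
G_\rho f=\tfrac14\bar\p^{-1}\big(\chi^2e^{-i\tau\psi}\p^{-1}(e^{i\tau\psi}f)\big)\big|_B.
$$
Here $\p^{-1}$ and $\bar\p^{-1}$ are the Cauchy transforms, which map $L^2(B)$ boundedly into $H^1_{\rm loc}(\R^2)$. Then $P_\rho G_\rho=I$. To bound $\int_B(G_\rho f)f'\,dx$ for $f'\in L^2(B)$, apply \eqref{bilinear} with $g=\chi\p^{-1}(e^{i\tau\psi}f)$ and $g'=\chi\bar\p^{-1}f'$.
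\end{proof}

\section{Complex geometric optics solutions}\label{sec cgo}
Let $B$ contain the supports of the coefficients. The transpose of $V$ is
$$
V^t=-X\cdot\nabla+q-\div X,
$$
which is an operator of the same class. By elliptic regularity, an $H^1$ solution of \eqref{eq} in an open set belongs to $W^{4,p}_{\rm loc}$ for all $p<\infty$, and so is of class $C^3$.

\begin{Proposition}\label{cgo}
For large $\tau$, equation \eqref{eq} has solutions in $H^1(B)$ of the following forms.
\begin{itemize}
\item[(i)] $u=e^\rho(a+r)$, where $\rho$ is as in Proposition~\ref{linear}, $a$ is a given affine function, and $\tau\|r\|+\|\nabla r\|\lesssim1$.
\item[(ii)] If $n=2$ and $X=0$: $u=e^\rho(1+r)$, where $\rho$ is as in Proposition~\ref{quadratic} and $\|r\|\lesssim\tau^{-3/2}$, uniformly in $z_0$.
\end{itemize}
\end{Proposition}
\begin{proof}
Put $a=1$ in case (ii). In both cases $P_\rho a$ is constant, so $P_\rho^2a=0$. Let $Z=X\cdot(\nabla+\nabla\rho)+q-k^4$. With $r=G_\rho^2f$, equation \eqref{eq} becomes
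$$
f+ZG_\rho^2f=-Za.
$$
Apply the estimates of Section~\ref{sec est} twice. In case (i) they give $\|ZG_\rho^2\|\lesssim\tau^{-1}$, while $\|Za\|\lesssim\tau$. In case (ii) they give $\|ZG_\rho^2\|\lesssim\tau^{-3/2}$, while $\|Za\|\lesssim1$. A Neumann series produces $f$ with $\|f\|\lesssim\|Za\|$, and the bounds on $r$ follow.
\end{proof}

\begin{Proposition}\label{complete}
Let $X_1=X_2=0$ if $n=2$. Suppose that
\begin{equation}\label{identity}
\int\big((V_1-V_2)u\big)v\,dx=0
\end{equation}
for all $u,v\in H^1(B)$ with $(\Delta^2-k^4+V_1)u=0$ and $(\Delta^2-k^4+V_2^t)v=0$ in $B$. Then $X_1=X_2$ and $q_1=q_2$.
\end{Proposition}
\begin{proof}
Write $X=X_1-X_2$ and $q=q_1-q_2$. Suppose first that $n\ge3$. Given $\xi\in\R^n$, choose orthonormal vectors $\mu_1,\mu_2$ orthogonal to $\xi$, and put
$$
\zeta_\pm=\tfrac i2\xi\pm\Big(\sqrt{\tau^2+|\xi|^2/4}\,\mu_1+i\tau\mu_2\Big).
$$
Insert $u=e^{\zeta_+\cdot x}(a+r_1)$ and $v=e^{\zeta_-\cdot x}(1+r_2)$ in \eqref{identity}, divide by $\tau$, and let $\tau\to\infty$. We obtain
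\begin{equation}\label{limit}
\int X\cdot(\mu_1+i\mu_2)\,a\,e^{i\xi\cdot x}\,dx=0.
\end{equation}
Take $a=1$ and both signs of $\mu_2$. This shows that $\widehat X(\xi)$ is parallel to $\xi$, so $X=\nabla\phi$ for a compactly supported function $\phi$. Next take $a=\mu_1\cdot x$. This amplitude is annihilated by the square of $(\mu_1+i\mu_2)\cdot\nabla$, but $(\mu_1+i\mu_2)\cdot\nabla a=1$. Integration by parts in \eqref{limit} gives $\int\phi e^{i\xi\cdot x}dx=0$. Thus $X=0$. Using the solutions with $a=1$ in \eqref{identity} once more, we find $\int qe^{i\xi\cdot x}dx=0$, so $q=0$.

If $n=2$, use the solutions in (ii), with the first phase for $u$ and the second for $v$. Then \eqref{identity} gives
$$
\frac{2\tau}\pi\int e^{2i\tau\Re(z-z_0)^2}q(x)\,dx=O(\tau^{-1/2}),
$$
uniformly for $z_0\in B$. As a function of $z_0$, the left side is obtained from $q$ by the Fourier multiplier $e^{-i(\xi_1^2-\xi_2^2)/(8\tau)}$. It therefore tends to $q$ in $L^2(\R^2)$, and $q=0$.
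\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec proof}
Let $K\subset B$ be a compact set with connected complement which contains the supports of the coefficients. Denote by $\cS$ the space of solutions of $(\Delta^2-k^4)h=0$ defined near $K$. Let $\cH\subset\cS$ be the span of the functions $(\p^\beta\Phi_+)(\,\cdot-z)$ with $z\notin K$. A bounded function $F$ supported in $K$ will be called \emph{nonradiating} if $\Phi_+*F=0$ outside $K$. This is equivalent to $\int Fh\,dx=0$ for all $h\in\cH$.

Suppose that $k$ is regular for $V$. For $h,h'\in\cS$ define
$$
f^h=(I+VS)^{-1}Vh,\qquad u^h=h-Sf^h,\qquad T_V(h,h')=\int f^hh'\,dx.
$$
Then $f^h=Vu^h$, and $u^h$ solves \eqref{eq} near $K$. In particular, $f^h$ is bounded and supported in $K$. The asymptotics of $\Phi_+$ give
\begin{equation}\label{amplitude}
A_V(\omega,\theta)=c_{n,k}T_V(e^{ik\theta\cdot x},e^{-ik\omega\cdot x}),\qquad c_{n,k}\ne0.
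\end{equation}
We shall often use the symmetry $\int fSg\,dx=\int gSf\,dx$.

\begin{Lemma}\label{reciprocity}
If $k$ is regular for $V$, then it is regular for $V^t$, and $T_V(h,h')=T_{V^t}(h',h)$ for all $h,h'\in\cS$.
\end{Lemma}
\begin{proof}
Suppose that $g\in L^2(B)$ and $g+V^tSg=0$. For every $f\in L^2(B)$,
$$
0=\int_B(g+V^tSg)Sf\,dx=\int_B(f+VSf)Sg\,dx.
$$
Since $I+VS$ is onto, $Sg=0$ in $B$, and so $g=0$.

Now let $f=Vu$ correspond to $V$ and $h$, and let $f'=V^tu'$ correspond to $V^t$ and $h'$. Then
$$
\int fh'=\int(Vu)u'+\int fSf'=\int uV^tu'+\int f'Sf=\int f'h.\qedhere
$$
\end{proof}

The first step is to identify the block of $T_V$ that is measured.

\begin{Proposition}\label{block}
If $A_{V_1}=A_{V_2}$, then $T_{V_1}=T_{V_2}$ and $T_{V_1^t}=T_{V_2^t}$ on $\cH\times\cH$.
\end{Proposition}
\begin{proof}
Let $h=e^{ik\theta\cdot x}$ and $F=f_1^h-f_2^h$. By \eqref{amplitude}, the outgoing solution $\Phi_+*F$ has zero far field pattern. It vanishes outside a ball by Rellich's lemma \cite{CK}, and then outside $K$ by analyticity. Thus $T_{V_1}(h,h')=T_{V_2}(h,h')$ for all plane waves $h$ and all $h'\in\cH$.

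Fix $h'\in\cH$. By Lemma~\ref{reciprocity}, the difference of the two sources generated by $h'$ for $V_1^t$ and $V_2^t$ is orthogonal to all plane waves. By the same argument it is nonradiating. This proves the second equality, and Lemma~\ref{reciprocity} gives the first.
\end{proof}

The second step is to pass from this block to all the others. We say that the pair $(V_1,V_2)$ has \emph{property} (E) if, for every $h\in\cS$,
$$
F=f_1^h-f_2^h\ \text{ is nonradiating}\quad\Longrightarrow\quad SF=0\ \text{ outside }K.
$$
Note that $u_1^h-u_2^h=-SF$ near $K$. So (E) says that two scattered fields with the same propagating part also have the same evanescent part.

\begin{Proposition}\label{reduction}
Suppose that $A_{V_1}=A_{V_2}$, and that both $(V_1,V_2)$ and $(V_1^t,V_2^t)$ have property {\rm(E)}. Let $X_1=X_2=0$ if $n=2$. Then $X_1=X_2$ and $q_1=q_2$.
\end{Proposition}
\begin{proof}
Let $h'\in\cS$, and take a smooth cutoff $\chi$ equal to $1$ near $K$ and supported in the domain of $h'$. Then $\chi h'=Sg$, where $g=(\Delta^2-k^4)(\chi h')$ is supported outside $K$. Hence, if $F$ is supported in $K$ and $SF=0$ outside $K$, then
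$$
\int Fh'\,dx=\int gSF\,dx=0.
$$

Consequently, Proposition~\ref{block} and property (E) for the transposes give $T_{V_1^t}=T_{V_2^t}$ on $\cH\times\cS$. By Lemma~\ref{reciprocity}, $T_{V_1}=T_{V_2}$ on $\cS\times\cH$. This says that $f_1^h-f_2^h$ is nonradiating for \emph{every} $h\in\cS$. Property (E) for $(V_1,V_2)$ now gives
$$
T_{V_1}=T_{V_2}\quad\text{on }\cS\times\cS.
$$

Let $u,v$ be as in Proposition~\ref{complete}, and put $h=u+SV_1u$ and $h'=v+SV_2^tv$. These functions belong to $\cS$. The source generated by $h$ for $V_1$ is $V_1u$, and the source generated by $h'$ for $V_2^t$ is $V_2^tv$. Therefore
\begin{align*}
0&=T_{V_1}(h,h')-T_{V_2^t}(h',h)\\
&=\int(V_1u)(v+SV_2^tv)\,dx-\int(V_2^tv)(u+SV_1u)\,dx=\int\big((V_1-V_2)u\big)v\,dx.
\end{align*}
Proposition~\ref{complete} finishes the proof.
\end{proof}

To verify (E) we use the following consequence of the strong unique continuation theorem of Aronszajn \cite{Ar}, and of the local expansion of Caffarelli and Friedman \cite{CF} applied to each component.

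\begin{Lemma}\label{expansion}
Let $U$ be a $\C^2$-valued function near $x_0$, of class $W^{2,p}$ for all $p<\infty$, with $|\Delta U|\le M|U|$. Then either $U=0$ near $x_0$, or
$$
U(x_0+x)=P(x)+O(|x|^{N+1}),
$$
where $P\ne0$ is a $\C^2$-valued homogeneous harmonic polynomial of degree $N\ge0$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $x_0$ be the edge point. Near $x_0$ we have $V_j^t=V_j$, so the transposes satisfy the same hypotheses there. By Proposition~\ref{reduction}, it is enough to prove (E) for $(V_1,V_2)$.

Suppose that $F=f_1^h-f_2^h$ is nonradiating, and put $w=-SF$ and $v=-\Phi_+*F$. Then $v=0$ outside $K$. Near $x_0$ we have
$$
F=c1_K(u_1^h-u_2^h)=c1_Kw,
$$
and so, by \eqref{S},
$$
\Delta w=k^2w-v,\qquad\Delta v=-k^2v+c1_Kw.
$$
Thus Lemma~\ref{expansion} applies to $U=(w,v)$.

Assume that the second alternative holds. Since $v=0$ outside $K$, the second component of $P$ vanishes outside the tangent cone, and hence everywhere. So the first component is a nonzero homogeneous harmonic polynomial $p$ of degree $N$, and
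$$
F(x_0+x)=c1_K(x_0+x)\big(p(x)+O(|x|^{N+1})\big).
$$
By Proposition~\ref{wedge} below, such a source cannot be nonradiating.

Hence $w=0$ near $x_0$. In the connected set $\R^n\setminus K$, the function $w$ is real analytic and vanishes on a nonempty open subset. Therefore $SF=0$ outside $K$.
\end{proof}

\section{Nonradiating sources near a wedge}\label{sec wedge}
This section proves the result used above. We start with a rescaling argument that will also be needed later.

Let $K$ have a tangent cone $\Gamma$ at $x_0\in\p K$, where $\Gamma$ is a half-space or a wedge, and let $\alpha\ge0$. A bounded function $g$ supported in $K$ is \emph{of order $\alpha$ at $x_0$} if $|g(x)|\le M|x-x_0|^\alpha$ almost everywhere. Every sequence $\e\to0$ then has a subsequence along which $\e^{-\alpha}g(x_0+\e y)$ converges weak-$*$ in $L^\infty_{\rm loc}(\R^n)$. We call such a limit $G$ a \emph{blow-up} of $g$. It is supported in $\Gamma$ and satisfies $|G(y)|\le M|y|^\alpha$.

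Let $E$ be the standard fundamental solution of $-\Delta$. By a \emph{multipole} we mean a function
$$
H(y)=(\p^\beta E)(y-z),\qquad z\notin\Gamma,\quad|\beta|>\alpha+2.
$$
To it we associate
$$
h_\e(x)=\e^{n-2+|\beta|}(\p^\beta\Phi_+)(x-x_0-\e z),
$$
which belongs to $\cH$ for small $\e$.

The expansion of the Hankel function at the origin shows that $|\p^\beta\Phi_+(x)|\lesssim|x|^{2-n-|\beta|}$ on bounded sets. It also shows that $h_\e(x_0+\e y)\to H(y)$ locally uniformly for $y\ne z$. Since $|y-z|\gtrsim1+|y|$ on $K_\e$ for small $\e$, we have
\begin{equation}\label{decay}
|h_\e(x_0+\e y)|\lesssim(1+|y|)^{2-n-|\beta|},\qquad y\in K_\e.
\end{equation}
The product of the right side with $|y|^\alpha$ is integrable. Therefore, along a sequence defining the blow-up $G$,
\begin{equation}\label{blowup}
\e^{-n-\alpha}\int gh_\e\,dx\longrightarrow\int GH\,dy.
\end{equation}
This gives the next lemma at once.

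\begin{Lemma}\label{nonradiating}
If $F$ is nonradiating and of order $\alpha$ at $x_0$, then $\int GH\,dy=0$ for every blow-up $G$ of $F$ and every multipole $H$.
\end{Lemma}

\begin{Proposition}\label{wedge}
Let $x_0$ be an edge point of $K$, and let $F$ be nonradiating. Suppose that, for small $x$,
$$
F(x_0+x)=1_K(x_0+x)\big(p(x)+O(|x|^{N+1})\big),
$$
where $p$ is a homogeneous harmonic polynomial of degree $N$. Then $p=0$.
\end{Proposition}
\begin{proof}
We may assume that the tangent cone is $W_\gamma=\Sigma\times\R^{n-2}$, and we write $y=(y',y'')$ accordingly. The source $F$ is of order $N$ at $x_0$, with blow-up $p1_{W_\gamma}$. By Lemma~\ref{nonradiating},
\begin{equation}\label{orth}
\int_{W_\gamma}p(y)(\p^\beta E)(y+e_1)\,dy=0,\qquad|\beta|>N+2.
\end{equation}

Suppose that $p\ne0$. Choose a multi-index $\kappa$ of maximal length such that $p_0=\p_{y''}^\kappa p\ne0$. Then $p_0$ does not depend on $y''$, and it is a homogeneous harmonic polynomial in $y'$, of some degree $l\le N$. Replace $\p^\beta$ by $\p_{y''}^\kappa\p_{y'}^\beta$ in \eqref{orth} and integrate by parts in $y''$. The integral of $\p^\beta_{y'}E$ over $y''\in\R^{n-2}$ is the corresponding derivative of the planar fundamental solution. With $\eta=y_1+iy_2$, we obtain, for $j>N+2$,
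\begin{equation}\label{planar}
\int_\Sigma p_0\,(\eta+1)^{-j}\,dy'=\int_\Sigma p_0\,(\bar\eta+1)^{-j}\,dy'=0.
\end{equation}

Write $p_0=a\eta^l+b\bar\eta^l$, with $b=0$ if $l=0$. Rotation of the contour gives, for $|\vartheta|<\pi$,
$$
\int_0^\infty r^{l+1}(re^{i\vartheta}+1)^{-j}\,dr=e^{-i(l+2)\vartheta}\int_0^\infty t^{l+1}(t+1)^{-j}\,dt.
$$
In polar coordinates, \eqref{planar} therefore becomes
$$
a\sin\gamma+b\,\frac{\sin(l+1)\gamma}{l+1}=0,\qquad a\,\frac{\sin(l+1)\gamma}{l+1}+b\sin\gamma=0.
$$
If $l=0$, the first equation gives $a=0$. If $l\ge1$, then $|\sin(l+1)\gamma|<(l+1)\sin\gamma$, so $a=b=0$. In either case $p_0=0$, which is a contradiction.
\end{proof}

\section{Boundary determination and proof of Theorem~\ref{th2}}\label{sec boundary}
We keep the notation of Section~\ref{sec wedge}. The measured block alone gives the following information at the boundary.

\begin{Proposition}\label{boundary}
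Suppose that $A_{V_1}=A_{V_2}$, that $X_1=X_2=0$ near $x_0$, and that $q_1,q_2$ are of order $\alpha$ at $x_0$. Let $Q_1,Q_2$ be their blow-ups along the same sequence. Then, for all multipoles $H$ and $H'$,
\begin{equation}\label{two}
\int(Q_1-Q_2)HH'\,dy=0,
\end{equation}
and
\begin{equation}\label{one}
\int(Q_1-Q_2)H\,dy=0.
\end{equation}
\end{Proposition}
\begin{proof}
Let $h_\e,h'_\e\in\cH$ correspond to $H,H'$. Let $V$ be $V_1$ or $V_2$, and put $f_\e=(I+VS)^{-1}Vh_\e$. Since $f_\e=Vh_\e-VSf_\e$,
\begin{equation}\label{born}
T_V(h_\e,h_\e')=\int h'_\e Vh_\e\,dx-\int(V^th'_\e)Sf_\e\,dx.
\end{equation}
On $K$, outside any fixed neighborhood of $x_0$, the functions $h_\e,h'_\e$ and their gradients are $o(\e^{n+\alpha})$. Near $x_0$, both $V$ and $V^t$ are multiplication by $q$. Together with \eqref{decay}, this shows that
$$
\|Vh_\e\|+\|V^th'_\e\|\lesssim\e^{\alpha+n/2}.
$$
It also shows that $\e^{-\alpha-n/2}Vh_\e$ tends to zero in $L^2$ outside each neighborhood of $x_0$. Hence $\e^{-\alpha-n/2}Vh_\e\to0$ weakly in $L^2(B)$, and the same holds for $\e^{-\alpha-n/2}f_\e$.

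Since $S$ is compact on $L^2(B)$, we get $\|Sf_\e\|=o(\e^{\alpha+n/2})$. The last term of \eqref{born} is therefore $o(\e^{2\alpha+n})$. As in \eqref{blowup}, it follows that
$$
\e^{-n-\alpha}T_{V_j}(h_\e,h'_\e)\longrightarrow\int Q_jHH'\,dy,\qquad j=1,2.
$$
Proposition~\ref{block} now gives \eqref{two}.

To deduce \eqref{one}, choose $z'\notin\Gamma$ and $|\beta'|>\alpha+2$ with $(\p^{\beta'}E)(-z')\ne0$. The functions
$$
R^{n-2+|\beta'|}(\p^{\beta'}E)(y-Rz')=(\p^{\beta'}E)(y/R-z')
$$
are constant multiples of multipoles. They are uniformly bounded on $\Gamma$, and tend pointwise to a nonzero constant as $R\to\infty$. Use them as $H'$ in \eqref{two} and apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\mathcal G$ be the unbounded component of $\R^n\setminus(\overline{D_1}\cup\overline{D_2})$, and put $K=\R^n\setminus\mathcal G$. If $\p\mathcal G\subset\overline{D_j}$, then $\mathcal G$ is open and closed in the connected set $\R^n\setminus\overline{D_j}$, and so is equal to it.

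Suppose that $D_1\ne D_2$. After exchanging the indices if necessary, there is then a point of $\p\mathcal G$ outside $\overline{D_2}$. This point lies on $\p D_1$, and $K$ coincides with $\overline{D_1}$ near it, because $D_1$ is Lipschitz. By Rademacher's theorem there is a nearby point $x_0\in\p D_1$ at which the tangent cone $\Gamma$ is a half-space. For $\alpha=0$ the blow-ups at $x_0$ are $Q_1=c_11_\Gamma$, with $c_1\ne0$, and $Q_2=0$. This contradicts \eqref{two} with $H'=H$, since $H$ is real and not identically zero on $\Gamma$.

Thus $D_1=D_2=:D$ and $K=\overline D$. Near the edge point we have $X_j=0$ and $q_j=c_j1_D$ with $c_j\ne0$. The same argument, at a nearby point of differentiability of $\p D$, gives $(c_1-c_2)\int_\Gamma H^2dy=0$. Hence $c_1=c_2$, and Theorem~\ref{th1} applies.
\end{proof}

\section{Proof of Theorem~\ref{th3}}\label{sec generic}
We now take $K=\overline\Omega$. At $x\in\p\Omega$, with outer unit normal $\nu$, the tangent cone is $\{y\cdot\nu\le0\}$. By Taylor's formula, every $q\in\cQ^\alpha$ is of order $\alpha$ at $x$, with $M\le C\|q\|_{\cQ^\alpha}$.

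Fix an integer $b>\alpha+2$ and put
$$
H_x(y)=\big((\nu\cdot\nabla)^bE\big)(y-\nu).
$$
This is a linear combination of multipoles. Let $\e$ be so small that $\overline\Omega$ does not meet the ball $B(x+\e\nu,\e/2)$, and define
$$
I_{x,\e}(q)=\e^{-\alpha}\int q(x+\e y)H_x(y)\,dy,\qquad s_x(q)=\limsup_{\e\to0}|I_{x,\e}(q)|.
$$
Each $s_x$ is a seminorm on $\cQ^\alpha$, and $s_x(q)\le C\|q\|_{\cQ^\alpha}$ uniformly in $x$. We let $\cO$ be the set of all $q\in\cQ^\alpha$ for which there is $\delta>0$ such that
$$
\{x\in\p\Omega:\ s_x(q)>\delta\}\quad\text{is dense in }\p\Omega.
$$

\begin{Proposition}\label{dense}
The set $\cO$ is open and dense in $\cQ^\alpha$.
\end{Proposition}
\begin{proof}
Openness follows from the uniform bound on the seminorms. To prove density, fix $q\in\cQ^\alpha$ and $t>0$. Let $(x_j)$ be a sequence which visits each point of a countable dense subset of $\p\Omega$ infinitely often, and let $\nu_j$ be the normal at $x_j$. Choose real functions $\psi_j\in C_0^\infty(B(-\nu_j,1/2))$, all rotations of one function, such that $\int\psi_jH_{x_j}dy=1$. Put
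$$
g_j(x)=\e_j^\alpha\psi_j\big((x-x_j)/\e_j\big),\qquad I_j=I_{x_j,\e_j}.
$$
Then $I_j(g_j)=1$.

Let $\e_j\to0$ so fast that the supports of the $g_j$ are disjoint compact subsets of $\Omega$. For $i>j$ we have $|I_j(g_i)|\le C(\e_i/\e_j)^{n+\alpha}$, so we may also arrange that
$$
\sum_{i>j}|I_j(g_i)|\le\tfrac12\qquad\text{for all }j.
$$
The $g_j$ are bounded in $\cQ^\alpha$ and have disjoint supports. Hence, for any signs $\sigma_j=\pm1$, the pointwise sum $g=\sum\sigma_jg_j$ belongs to $\cQ^\alpha$, with norm at most a constant $C_0$ that depends only on $n$ and $\alpha$.

For every complex number $a$, one of $|a+t|$ and $|a-t|$ is at least $t$. We can therefore choose the signs one after another so that
$$
\Big|I_j\Big(q+t\sum_{i\le j}\sigma_ig_i\Big)\Big|\ge t.
$$
Then $|I_j(q+tg)|\ge t/2$ for all $j$, and so $s_x(q+tg)\ge t/2$ on a dense subset of $\p\Omega$. Thus $q+tg\in\cO$, and its distance from $q$ is at most $C_0t$.
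\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We verify property (E) for $(V_1,V_2)$. Let $h\in\cS$, suppose that $F=f_1^h-f_2^h$ is nonradiating, and put $w=-SF$. Write $u_j=u_j^h$. These functions are continuous near $\overline\Omega$, where $w=u_1-u_2$. Near $\p\Omega$ we have
$$
F=q_1u_1-q_2u_2.
$$

Let $x\in\p\Omega$ satisfy $s_x(q_1)>0$. Choose a sequence $\e\to0$ along which $|I_{x,\e}(q_1)|\to s_x(q_1)$, and along which $q_1$ and $q_2$ have blow-ups $Q_1$ and $Q_2$. Then $\int Q_1H_x\,dy\ne0$. By \eqref{one},
$$
\int Q_2H_x\,dy=\int Q_1H_x\,dy.
$$
Along the same sequence, $F$ has the blow-up $u_1(x)Q_1-u_2(x)Q_2$. Lemma~\ref{nonradiating} therefore gives
$$
\big(u_1(x)-u_2(x)\big)\int Q_1H_x\,dy=0,
$$
that is, $w(x)=0$. Such points are dense in $\p\Omega$, so $w=0$ on $\p\Omega$.

Outside $\overline\Omega$ we have $\Phi_+*F=0$, and hence $w=(2k^2)^{-1}\Phi_-*F$ by \eqref{S}. Thus $w$ solves $\Delta w=k^2w$ there, tends to zero at infinity, and vanishes on $\p\Omega$. The maximum principle, applied to the real and imaginary parts, gives $w=0$ outside $\overline\Omega$. This is property (E).

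Near $\p\Omega$, both $V_j$ and $V_j^t$ are multiplication by $q_j$. The same argument, with the same identity \eqref{one}, therefore proves (E) for $(V_1^t,V_2^t)$. The theorem now follows from Propositions~\ref{reduction} and \ref{dense}.
\end{proof}

\end{document}
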